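\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gh}{\mathfrak g}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The deconfinement transition from correlation inequalities]
{The deconfinement transition of the $\Z_2$ gauge model
from the Griffiths and Lebowitz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson loops of the $\Z_2$ gauge model on $\Z^3$ pass from an area law to a
perimeter law at the point dual to the Ising critical point, and their string
tension is the Ising surface tension. A short proof of the whole statement is
given here, using only duality and the classical duplicate-variable
inequalities. The two laws come from the two sides of one inequality of
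Lebowitz. Its four-point version yields a one-page proof of the sharpness of
the Ising transition, so that this input need not be quoted either. No random
current or random cluster representation is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\Z_2$ gauge model was introduced by Wegner~\cite{Weg71} as an example of
a phase transition with no local order parameter. Its phases are told apart by
the decay of what are now called Wilson loops~\cite{Wil74}. In three
dimensions it is dual to the Ising model~\cite{Weg71,BDI75}, and the decay
changes from an area law to a perimeter law exactly at the dual of the Ising
critical point. This is Theorem~9.1 of Aizenman's ``Part III''~\cite{Aiz25},
restated below as Theorem~\ref{thm:main}.

The existing proofs draw on several sources. The area law combines two results
on the Ising surface tension: Bricmont, Lebowitz and Pfister~\cite{BLP80}
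identified it with the string tension, and Lebowitz and Pfister~\cite{LP81}
proved it positive throughout the ordered phase. For the perimeter law,
\cite{Aiz25} writes the Wilson loop as a disorder operator, passes to a random
cluster representation adapted to frustration, and applies the FKG inequality.
Duncan and Schweinhart~\cite{DS23}, extending~\cite{ACCFR83}, had obtained the
transition through the plaquette random cluster model, along with results for
Potts gauge models and the existence of the perimeter constant.

Both routes finish by quoting the sharpness of the Ising transition. That
theorem is due to Aizenman, Barsky and Fern\'andez~\cite{ABF87}. Its proofs
rely on geometric representations of their own: random
currents~\cite{ABF87,DT16}, random clusters~\cite{DRT19,Aou20}, or the double
cluster swapping of van Engelenburg, Heeney and Lis~\cite{EHL26}.

The purpose of this article is to show that the inequalities behind the area
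law already suffice for everything else. There are two observations.
\begin{enumerate}
\item[(a)] The perimeter law needs no separate method. The upper bound
of~\cite{BLP80} on the surface tension, kept in finite volume, bounds the cost
of an interface by a sum of squared magnetizations. At high temperature only
the sites near the interface's rim contribute (Section~\ref{sec:interface}).
\item[(b)] Sharpness follows from the upper and lower bounds of Lebowitz and
Ginibre on the truncated four-point function. The first is summed over a cut,
and the second over the level sets of a ratio of two-point functions. The same
boundary sum appears in both (Section~\ref{sec:sharp}).
\end{enumerate}
The argument in (b) appears to be new. The duality, the area law and the
identification of the two tensions follow the ideas
of~\cite{Weg71,LP81,BLP80}, and are proved here in a few lines each. Apart from
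the classical fact that the Ising model has a phase transition, the only
results on either model which we quote without proof are Griffiths' two
inequalities. A reader willing to quote sharpness, as the earlier proofs do,
may skip Section~\ref{sec:sharp}.

\section{The two models and the transition}

\subsection{The Ising model}

Let $\Lambda\subset\Z^3$ be finite and $K\ge0$. A configuration
$\sigma:\Z^3\to\{\pm1\}$ which agrees with a given $\eta$ off $\Lambda$ is
assigned the weight $\exp(K\sum\sigma_x\sigma_y)$, the sum running over the
nearest neighbor edges with at least one end in $\Lambda$. We write
$Z^\eta_\Lambda$ for the partition function and
$\av{\cdot}^\eta_{\Lambda,K}$ for the state. With $B_n=\{-n,\dots,n\}^3$, let
\[
\mu_n(K)=\av{\sigma_0}^+_{B_n,K},\qquad
M(K)=\lim_{n\to\infty}\mu_n(K),\qquad
K_c=\inf\{K: M(K)>0\}.
\]
It is classical that $0<K_c<\infty$, cf.~\cite{Pei36}.

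An interface is forced by the boundary condition $\pm$, which is $+1$ where
$x_3\ge1$ and $-1$ where $x_3\le0$. Its free energy in the box
$\Lambda_{\ell,H}=\{1,\dots,\ell\}^2\times\{-H+1,\dots,H\}$, and the surface
tension, are
\begin{equation}\label{eq:tau}
F_{\ell,H}=\log\frac{Z^+_{\Lambda_{\ell,H}}}{Z^\pm_{\Lambda_{\ell,H}}},\qquad
F_\ell=\lim_{H\to\infty}F_{\ell,H},\qquad
\tau(K)=\lim_{\ell\to\infty}\frac{F_\ell}{\ell^2}.
\end{equation}
The existence of these limits will come out of the proof.

\subsection{The gauge model}

Here the variables $A_e=\pm1$ sit on the edges of $\Z^3$. For an edge set
$\gamma$ put $A_\gamma=\prod_{e\in\gamma}A_e$. In a closed box $Q$ with integer
corners, the state $\av{\cdot}_{Q,\beta}$ has the weight
$\exp(\beta\sum_{p\subset Q}A_{\partial p})$, the sum running over plaquettes.
Let $\gamma_\ell$ be the boundary of the square
$P_\ell=[0,\ell]^2\times\{0\}$, and
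\[
W_\ell(\beta)=\lim_{Q\uparrow\mathbb R^3}\av{A_{\gamma_\ell}}_{Q,\beta}.
\]

\begin{theorem}\label{thm:main}
Let $\beta>0$, and define $K$ and $\beta_c$ by $\coth\beta=e^{2K}$ and
$\coth\beta_c=e^{2K_c}$. Then for every $\ell\ge1$:
\begin{align}
\beta<\beta_c&\ \Longrightarrow\ W_\ell(\beta)\le e^{-\tau(K)\ell^2},
&&\tau(K)\ge2\int_0^KM(s)^2\,ds>0;\label{eq:area}\\
\beta>\beta_c&\ \Longrightarrow\ W_\ell(\beta)\ge e^{-\kappa(K)\ell},
&&\kappa(K):=8K\sum_{n\ge0}\mu_n(K)^2<\infty.\label{eq:per}
\end{align}
Furthermore, $-\ell^{-2}\log W_\ell(\beta)\to\tau(K)$ as $\ell\to\infty$.
\end{theorem}

At $\beta=0$ one has $W_\ell=0$, and the area law holds trivially.

\section{The correlation inequalities}

Consider finitely many $\pm1$ variables with the weight
$\exp(\sum_BJ_B\sigma_B)$, where $\sigma_B=\prod_{x\in B}\sigma_x$ and all
$J_B\ge0$. Griffiths' inequalities~\cite{Gri67,KS68} state that
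\[
\av{\sigma_B}\ge0,\qquad
\av{\sigma_B;\sigma_C}:=\av{\sigma_B\sigma_C}-\av{\sigma_B}\av{\sigma_C}\ge0 .
\]
Thus correlations increase with each coupling, and
$\av{\sigma_B}\ge\tanh J_B$. In particular $\av{A_\gamma}_{Q,\beta}$ increases
with $Q$, while $\av{\sigma_B}^+_{\Lambda,K}$ decreases with $\Lambda$, since
freezing a spin at $+1$ amounts to an infinite field. So the limits $W_\ell$
and $M$ exist, and $\av{\sigma_x}^+_{\Lambda,K}\ge M(K)$ for all $x$ and
$\Lambda$.

Our other tool is a pair of two-sided bounds. They are classical, and their
short proof is recalled in the Appendix.

\begin{lemma}[Ginibre~\cite{Gin70}, Lebowitz~\cite{Leb74,Leb77}]\label{lem:GL}
Consider Ising spins on a finite graph, with non-negative pair couplings and no
external field.

\noindent{\rm 1)} Let some of the spins be frozen, either at $+1$ or at
arbitrary values $\eta$. Put $m_x=\av{\sigma_x}^+$,
$\bar m_x=\av{\sigma_x}^\eta$ and
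$\Delta_{xy}=\av{\sigma_x\sigma_y}^+-\av{\sigma_x\sigma_y}^\eta$. Then for all
sites, frozen or not, $|\bar m_x|\le m_x$ and
\begin{equation}\label{eq:two}
|m_x\bar m_y-\bar m_xm_y|\ \le\ \Delta_{xy}\ \le\ m_xm_y-\bar m_x\bar m_y .
\end{equation}

\noindent{\rm 2)} Let no spin be frozen, and put $f_x=\av{\sigma_a\sigma_x}$,
$g_x=\av{\sigma_b\sigma_x}$. Then for all sites $a,b,x,y$, distinct or not,
\begin{equation}\label{eq:four}
|f_xg_y-f_yg_x|\ \le\ \av{\sigma_a\sigma_b;\sigma_x\sigma_y}\ \le\
f_xg_y+f_yg_x .
\end{equation}
\end{lemma}

\section{The free energy of an interface}\label{sec:interface}

The next statement is the finite volume form of the relations
$d\tau/dK\ge2M^2$ of~\cite{LP81} and $\tau\le2KM^2$ of~\cite{BLP80}. What
matters for us is the term of order $\ell$ in the upper bound, which is lost in
passing to $\tau$.

\begin{lemma}\label{lem:F}
For $K>0$ and $H\ge\ell\ge1$,
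\begin{equation}\label{eq:F}
2\ell^2\int_0^KM(s)^2\,ds\ \le\ F_{\ell,H}\ \le\
8K\ell\sum_{0\le n<\ell/2}\mu_n(K)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:two} in $\Lambda_{\ell,H}$, with $\eta$ the boundary condition
$\pm$. The derivative of $F_{\ell,H}$ in the coupling of an edge $xy$ is
$\Delta_{xy}$.

For the lower bound, vary all the couplings together, and let
$v_x=\bar m_x/m_x$. Then
\[
\frac{dF_{\ell,H}}{dK}\ \ge\ \sum_{xy}m_xm_y\,|v_x-v_y|\ \ge\ 2\ell^2M(K)^2,
\]
because $v$ passes from $-1$ to $+1$ along each of the $\ell^2$ vertical lines
through the box. Integrate from $K=0$, where $F_{\ell,H}=0$.

For the upper bound, vary only the coupling $s\in[0,K]$ on the set $E_0$ of the
$\ell^2$ edges which join heights $0$ and $1$ in the box. At $s=0$ the two
halves decouple, and flipping the lower one shows that $Z^\pm=Z^+$. By
\eqref{eq:two}, $\Delta_{xy}\le2m_xm_y$, and $m_x$ increases with $s$. Hence
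\[
F_{\ell,H}\le2K\sum_{xy\in E_0}m_xm_y ,
\]
with the magnetizations evaluated at $s=K$. For $xy\in E_0$ let
$n=\min\{x_1-1,\,x_2-1,\,\ell-x_1,\,\ell-x_2\}<\ell/2$. The box contains
$x+B_n$ and $y+B_n$, so $m_xm_y\le\mu_n^2$. Each value of $n$ occurs at most
$4\ell$ times.
\end{proof}

\section{Sharpness of the Ising transition}\label{sec:sharp}

\begin{theorem}[cf.~\cite{ABF87,DT16,DRT19}]\label{thm:sharp}
For $K<K_c$ the sequence $\mu_n(K)$ decays exponentially in $n$.
\end{theorem}

As in the proof of Duminil-Copin and Tassion~\cite{DT16}, we bound the
derivative of a magnetization from below by an infimum of boundary sums, and
conclude with a finite size criterion of Simon's type~\cite{Sim80}. The
difference lies in the differential inequality and its derivation.

\subsection{Cuts and level sets}

Take a finite connected graph, possibly with multiple edges, with the coupling
$K>0$ on each edge and no frozen spins. Fix two vertices $a\ne b$, let $f,g$ be
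as in \eqref{eq:four}, and put $\rho=\av{\sigma_a\sigma_b}\in(0,1)$ and
$t=\tanh K$. A \emph{cut} is a vertex set $S$ which contains $a$ but not $b$.
We write $\partial S$ for the set of oriented edges $(x,y)$ with $x\in S$,
$y\notin S$, and
\[
\Phi(S)=\sum_{(x,y)\in\partial S}f_y\,g_y .
\]

\begin{lemma}\label{lem:cut}
In this setting:
\begin{enumerate}
\item[i)] $\rho\le(2K/t)\,\Phi(S)$ for every cut $S$.
\item[ii)] $d\rho/dK\ge t\log(1/\rho)\,\Phi(S)$ for some cut $S$ outside of
which $f\le g$.
\item[iii)] Given $0<K_0<K_1$, there is $\varepsilon\in(0,1]$, depending only
on $K_0$ and $K_1$, such that $\rho(K_0)\le\rho(K)^{1+\varepsilon}$ for all
$K\ge K_1$.
\end{enumerate}
\end{lemma}

Part i) is a crude form of Simon's inequality~\cite{Sim80}. Bounds of the type
iii) are known for the random cluster model, from the work of Grimmett and
Piza~\cite{GP97}.

\begin{proof}
For neighbors $x,y$, Griffiths' inequality gives
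$f_x\ge f_y\av{\sigma_x\sigma_y}\ge tf_y$, and likewise $g_x\ge tg_y$.

i) Replace the coupling on $\partial S$ by $s\in[0,K]$. At $s=0$ the spins in
$S$ can be flipped freely, so $\av{\sigma_a\sigma_b}=0$. By the upper bound in
\eqref{eq:four} and monotonicity in $s$, the $s$-derivative of
$\av{\sigma_a\sigma_b}$ is at most
$\sum_{\partial S}(f_xg_y+f_yg_x)\le(2/t)\Phi(S)$, with $f,g$ evaluated at
$s=K$. Integrate over $s$.

ii) Let $u=f/g$ and $S_r=\{x:u_x>r\}$. Orient each edge $(x,y)$ so that
$u_x\ge u_y$. The lower bound in \eqref{eq:four} and the inequality
$z-1\ge\log z$ give
\[
\av{\sigma_a\sigma_b;\sigma_x\sigma_y}\ \ge\
f_yg_x\Big(\frac{u_x}{u_y}-1\Big)\ \ge\
t\,f_yg_y\int_{u_y}^{u_x}\frac{dr}{r}.
\]
The edge lies in $\partial S_r$ exactly when $u_y\le r<u_x$. Summing over the
edges, and keeping only $r\in(\rho,1)$,
\[
\frac{d\rho}{dK}\ \ge\ t\int_\rho^1\Phi(S_r)\,\frac{dr}{r}.
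\]
Since $u_a=1/\rho$ and $u_b=\rho$, each of these $S_r$ is a cut outside of
which $f\le g$. Take the one with the smallest $\Phi$.

iii) By i) and ii), $\frac{d}{dK}\log\log(1/\rho)\le-t^2/(2K)$. Hence
$\log(1/\rho(K_0))\ge e^I\log(1/\rho(K))$, where
$I=\int_{K_0}^{K_1}(2s)^{-1}\tanh^2s\,ds$. Take $\varepsilon=\min\{I,1\}$.
\end{proof}

\subsection{Proof of exponential decay}

The lemma applies to plus states. Indeed, merge the complement of $\Lambda$
into a single vertex $\gh$, whose spin is not frozen. By flip symmetry, the
two-point functions of this graph are those of $\av{\cdot}^+_\Lambda$, with
$\sigma_\gh$ read as $1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $0<K_0<K_1<K_2<K_c$, and $\varepsilon$ as in iii). We prove the decay at
$K_0$. Let
\[
\varphi=\inf\sum_{(x,y)\in\partial S}\av{\sigma_a\sigma_y}^+_{\Lambda,K_0},
\]
the infimum being over all finite $\Lambda\subset\Z^3$ and all
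$a\in S\subset\Lambda$. We first show that $\varphi=0$.

Since $M(K_2)=0$, we have $\mu_n(K_2)\le1/e$ for large $n$. For such $n$ and
$K\in[K_1,K_2]$ let
\[
\theta(K)=\min_{a\in B_n}\av{\sigma_a}^+_{B_n,K}\ \le\ \mu_n(K_2).
\]
This function is positive and Lipschitz. Wherever it is differentiable, its
derivative is that of $\av{\sigma_a}^+_{B_n,K}$ for a minimizing site $a$.
Apply ii) with this $a$ and $b=\gh$, so that $\rho=\theta$ and $g\ge\theta$
everywhere. For $y$ outside the resulting cut we have $f_y\le g_y$, and so
\[
f_y\,g_y\ \ge\ f_y^{1+\varepsilon}g_y^{1-\varepsilon}\ \ge\
\av{\sigma_a\sigma_y}^+_{B_n,K_0}\;\theta^{1-\varepsilon},
\]
where the last step uses iii) for the pair $a,y$. As $\log(1/\theta)\ge1$, it
follows that $d\theta/dK\ge\varphi\,\theta^{1-\varepsilon}\tanh K_1$ almost
everywhere. Integration gives
\[
\varepsilon\,\varphi\,(K_2-K_1)\tanh K_1\ \le\ \theta(K_2)^\varepsilon\ \le\
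\mu_n(K_2)^\varepsilon .
\]
Letting $n\to\infty$ we get $\varphi=0$.

Now work at $K_0$. After a translation, there are $R$ and
$0\in S\subset\Lambda\subset B_{R-1}$ such that
\[
\frac{2K_0}{\tanh K_0}\sum_{(x,y)\in\partial S}
\av{\sigma_0\sigma_y}^+_{\Lambda}\ \le\ \frac12 .
\]
Apply i) to this $S$ in $B_{n+R}$, with $a=0$ and $b=\gh$. For
$(x,y)\in\partial S$, monotonicity in the volume gives
$f_y\le\av{\sigma_0\sigma_y}^+_\Lambda$, and also $g_y\le\mu_n$ since
$y+B_n\subset B_{n+R}$. Thus $\mu_{n+R}\le\mu_n/2$ for all $n\ge0$.
\end{proof}

\section{From interfaces to Wilson loops}

\subsection{Duality in a box}

We need duality only for a loop which lies on the boundary of its box. There
it produces a boundary condition, and no disorder operator is required. The
second assertion below goes back to~\cite{BLP80}.

\begin{lemma}\label{lem:dual}
Let $\beta>0$, $\tanh\beta=e^{-2K}$ and
$Q_{\ell,H}=[0,\ell]^2\times[-H,H]$. Then
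\begin{equation}\label{eq:dual}
\av{A_{\gamma_\ell}}_{Q_{\ell,H},\beta}=e^{-F_{\ell,H}} .
\end{equation}
Moreover, the limits in \eqref{eq:tau} exist, and for every $\ell\ge1$
\begin{equation}\label{eq:sandwich}
\tau(K)\,\ell^2\ \le\ -\log W_\ell(\beta)\ \le\ F_\ell .
\end{equation}
\end{lemma}

\begin{proof}
Write $e^{\beta A_{\partial p}}=\cosh\beta\,(1+e^{-2K}A_{\partial p})$, expand
the product over plaquettes, and sum over $A$. This gives
\[
\av{A_{\gamma_\ell}}_{Q_{\ell,H},\beta}
=\sum_{\partial\Sigma=\gamma_\ell}e^{-2K|\Sigma|}\Big/
 \sum_{\partial\Sigma=\emptyset}e^{-2K|\Sigma|},
\]
where $\Sigma$ ranges over sets of plaquettes of $Q_{\ell,H}$, and boundaries
are taken mod~$2$. Identify the Ising site $x$ with the unit cube
$\prod_i[x_i-1,x_i]$. Then $\Lambda_{\ell,H}$ fills $Q_{\ell,H}$, and the edges
with an end in $\Lambda_{\ell,H}$ correspond to the plaquettes of $Q_{\ell,H}$.
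Let $\Sigma(\sigma)$ be the set of those plaquettes which separate opposite
spins. The Ising weight is $e^{-2K|\Sigma(\sigma)|}$ times a constant which
does not depend on the boundary condition.

In a box, a plaquette set without boundary bounds a unique set of cubes. So
$\sigma\mapsto\Sigma(\sigma)$ maps the $+$ configurations bijectively onto
$\{\partial\Sigma=\emptyset\}$. Flipping all the spins with $x_3\le0$ adds
$P_\ell$ to $\Sigma(\sigma)$ mod~$2$. Hence the $\pm$ configurations are mapped
bijectively onto $\{\partial\Sigma=\gamma_\ell\}$, which proves
\eqref{eq:dual}. By monotonicity in $Q$, the limit $F_\ell$ exists and
$e^{-F_\ell}\le W_\ell$.

Next fix $\ell$ and $R$, and let $w$ be the expectation of $A_{\gamma_\ell}$ in
the box $[-R,\ell+R]^2\times[-R,R]$. Cut a large square $P_L$ into at most
$(L/\ell)^2$ translates of $P_\ell$, each at distance at least $R$ from
$\gamma_L$, and $O(L)$ single plaquettes. The variable $A_{\gamma_L}$ is the
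product of the loop variables of the pieces. Griffiths' inequalities in
$Q_{L,H}$, $H\ge R$, therefore give
\[
e^{-F_L}\ \ge\ w^{(L/\ell)^2}(\tanh\beta)^{O(L)} .
\]
Letting $L\to\infty$ and then $R\to\infty$, we obtain for every $\ell$
\[
\limsup_{L\to\infty}\frac{F_L}{L^2}\ \le\ \frac{-\log W_\ell}{\ell^2}\ \le\
\frac{F_\ell}{\ell^2}.
\]
Thus $F_\ell/\ell^2$ converges, and \eqref{eq:sandwich} holds.
\end{proof}

\subsection{The two laws}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:F} and~\ref{lem:dual}, for all $\beta>0$ and $\ell\ge1$,
\begin{equation}\label{eq:chain}
2\ell^2\!\int_0^K\!M(s)^2ds\ \le\ \tau(K)\,\ell^2\ \le\ -\log W_\ell\ \le\
F_\ell\ \le\ 8K\ell\!\sum_{0\le n<\ell/2}\!\mu_n(K)^2 .
\end{equation}
If $\beta<\beta_c$ then $K>K_c$ and the integral is positive, which is
\eqref{eq:area}. If $\beta>\beta_c$ then $K<K_c$ and $\sum_n\mu_n^2$ converges
by Theorem~\ref{thm:sharp}, which gives \eqref{eq:per}. The last assertion
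follows from the two middle inequalities, since $F_\ell/\ell^2\to\tau(K)$.
\end{proof}

We close with two remarks.

1) Section~\ref{sec:sharp} applies unchanged on $\Z^d$. It does not recover
the mean-field lower bounds on the magnetization proved
in~\cite{ABF87,DT16}, which play no role in Theorem~\ref{thm:main}.

2) The bounds \eqref{eq:chain} hold also at $\beta_c$. A recent preprint of
Pei~\cite[Theorem~1.2]{Pei26} states that $\mu_n(K_c)\le Cn^{-c}$ for a small
$c>0$. With that input, $W_\ell(\beta_c)\ge\exp(-C'\ell^{2-2c})$. Any exponent
$c>1/2$ would give a perimeter law at the transition point itself.

\appendix

\section{The Ginibre and Lebowitz inequalities}

For completeness we recall the replica proof of Lemma~\ref{lem:GL}. The
two-replica argument is Ginibre's~\cite{Gin70}, and the four-replica one is due
to Ellis and Monroe~\cite{EM75}.

\begin{proof}[Proof of Lemma~\ref{lem:GL}]
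Take independent replicas with the same couplings $J_{xy}\ge0$. At each site
let $\xi_x$ be the image of the vector of their spins under a fixed multiple of
an orthogonal matrix. The joint weight is
$\exp(c\sum J_{xy}\,\xi_x\cdot\xi_y)$ with $c>0$. Suppose that at each site
every monomial in the components of $\xi_x$ has a non-negative a priori mean.
Expanding the exponential then shows that every monomial in these variables,
over any sites, has a non-negative expectation. We use this twice.

\emph{Two replicas.} Let $\sigma^1$ have the frozen values $+1$ and $\sigma^2$
the values $\eta$, and let $X^\pm=\sigma^1\pm\sigma^2$. At a frozen site
$X^\pm\ge0$. Elsewhere $(X^+,X^-)$ is a priori uniform on
$\{(\pm2,0),(0,\pm2)\}$. So the hypothesis holds, and
\[
0\le\av{X_x^\pm}=m_x\pm\bar m_x,\qquad
0\le\av{X^+_xX^-_y}=\Delta_{xy}-m_x\bar m_y+\bar m_xm_y .
\]
With no frozen spins the odd correlations vanish, and
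\[
0\le\tfrac12\av{X^+_aX^+_xX^-_bX^-_y}
=\av{\sigma_a\sigma_b;\sigma_x\sigma_y}+f_xg_y-f_yg_x .
\]
Together with the exchange of $x$ and $y$, these give both lower bounds.

\emph{Four replicas.} Let $\sigma^1,\sigma^2$ have the frozen values $+1$ and
$\sigma^3,\sigma^4$ the values $\eta$, and let
\begin{align*}
Y^1&=\sigma^1+\sigma^2+\sigma^3+\sigma^4,&
Y^2&=\sigma^1+\sigma^2-\sigma^3-\sigma^4,\\
Y^3&=\sigma^1-\sigma^2+\sigma^3-\sigma^4,&
Y^4&=-\sigma^1+\sigma^2+\sigma^3-\sigma^4 .
\end{align*}
At a frozen site $Y=(2+2\eta,2-2\eta,0,0)$ has non-negative entries. Elsewhere
$Y$ is a priori uniform on sixteen vectors: the eight with a single non-zero
entry $\pm4$, and the eight with entries $\pm2$ of positive product. This set
is invariant under changing any two signs. So a monomial has mean zero unless
its four exponents have the same parity, in which case it is pointwise
non-negative. The hypothesis holds again, and
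\[
0\le\tfrac12\av{Y^3_xY^4_y}=m_xm_y-\bar m_x\bar m_y-\Delta_{xy} .
\]
With no frozen spins,
\[
0\le\tfrac14\av{Y^1_aY^2_bY^3_xY^4_y}
=f_xg_y+f_yg_x-\av{\sigma_a\sigma_b;\sigma_x\sigma_y}.
\]
These are the two upper bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz25} M.~Aizenman, \emph{Geometric analysis of Ising models, Part
III}, arXiv:2509.02850 (2025).

\bibitem{ABF87} M.~Aizenman, D.~J. Barsky, R.~Fern\'andez, \emph{The phase
transition in a general class of Ising-type models is sharp}, J. Stat. Phys.
\textbf{47} (1987), 343--374.

\bibitem{ACCFR83} M.~Aizenman, J.~T. Chayes, L.~Chayes, J.~Fr\"ohlich,
L.~Russo, \emph{On a sharp transition from area law to perimeter law in a
system of random surfaces}, Comm. Math. Phys. \textbf{92} (1983), 19--69.

\bibitem{Aou20} Y.~Aoun, \emph{Short proof of the sharpness of the phase
transition for the random-cluster model with $q=2$}, arXiv:2012.03276 (2020).

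\bibitem{BDI75} R.~Balian, J.~M. Drouffe, C.~Itzykson, \emph{Gauge fields on a
lattice. II. Gauge-invariant Ising model}, Phys. Rev. D \textbf{11} (1975),
2098--2103.

\bibitem{BLP80} J.~Bricmont, J.~L. Lebowitz, C.-E. Pfister, \emph{On the
surface tension of lattice systems}, Ann. New York Acad. Sci. \textbf{337}
(1980), 214--223.

\bibitem{DRT19} H.~Duminil-Copin, A.~Raoufi, V.~Tassion, \emph{Sharp phase
transition for the random-cluster and Potts models via decision trees}, Ann. of
Math. \textbf{189} (2019), 75--99.

\bibitem{DT16} H.~Duminil-Copin, V.~Tassion, \emph{A new proof of the sharpness
of the phase transition for Bernoulli percolation and the Ising model}, Comm.
Math. Phys. \textbf{343} (2016), 725--745.

\bibitem{DS23} P.~Duncan, B.~Schweinhart, \emph{A sharp deconfinement
transition for Potts lattice gauge theory in codimension two},
arXiv:2308.07534 (2023).

\bibitem{EM75} R.~S. Ellis, J.~L. Monroe, \emph{A simple proof of the GHS and
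further inequalities}, Comm. Math. Phys. \textbf{41} (1975), 33--38.

\bibitem{EHL26} D.~van Engelenburg, L.~Heeney, M.~Lis, \emph{Double cluster
swapping for spin models: Pfaffian relations and sharpness}, arXiv:2609.01362
(2026).

\bibitem{Gin70} J.~Ginibre, \emph{General formulation of Griffiths'
inequalities}, Comm. Math. Phys. \textbf{16} (1970), 310--328.

\bibitem{Gri67} R.~B. Griffiths, \emph{Correlations in Ising ferromagnets. I,
II}, J. Math. Phys. \textbf{8} (1967), 478--489.

\bibitem{GP97} G.~R. Grimmett, M.~S.~T. Piza, \emph{Decay of correlations in
random-cluster models}, Comm. Math. Phys. \textbf{189} (1997), 465--480.

\bibitem{KS68} D.~G. Kelly, S.~Sherman, \emph{General Griffiths' inequalities
on correlations in Ising ferromagnets}, J. Math. Phys. \textbf{9} (1968),
466--484.

\bibitem{Leb74} J.~L. Lebowitz, \emph{GHS and other inequalities}, Comm. Math.
Phys. \textbf{35} (1974), 87--92.

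\bibitem{Leb77} J.~L. Lebowitz, \emph{Coexistence of phases in Ising
ferromagnets}, J. Stat. Phys. \textbf{16} (1977), 463--476.

\bibitem{LP81} J.~L. Lebowitz, C.-E. Pfister, \emph{Surface tension and phase
coexistence}, Phys. Rev. Lett. \textbf{46} (1981), 1031--1033.

\bibitem{Pei26} Y.~R. Pei, \emph{Polynomial one-arm decay for the critical
Ising model in dimension three}, arXiv:2612.12311 (2026).

\bibitem{Pei36} R.~Peierls, \emph{On Ising's model of ferromagnetism}, Proc.
Cambridge Philos. Soc. \textbf{32} (1936), 477--481.

\bibitem{Sim80} B.~Simon, \emph{Correlation inequalities and the decay of
correlations in ferromagnets}, Comm. Math. Phys. \textbf{77} (1980), 111--126.

\bibitem{Weg71} F.~J. Wegner, \emph{Duality in generalized Ising models and
phase transitions without local order parameters}, J. Math. Phys. \textbf{12}
(1971), 2259--2272.

\bibitem{Wil74} K.~G. Wilson, \emph{Confinement of quarks}, Phys. Rev. D
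\textbf{10} (1974), 2445--2459.

\end{thebibliography}

\end{document}
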